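# A short proof of the Hájek–Smith theorem on escaping and recurrent orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hájek and Smith showed that, on a Banach space with a symmetric basis, any closed symmetric subset of a finite-dimensional sphere can prescribe which orbits of an operator tend to infinity, the remaining orbits being weakly recurrent. We give a short elementary proof that treats real and complex scalars together. The operator is a single diagonal series with the fixed rotation angles $2\pi/2^k$. The proof works for any Schauder basis and gives recurrence in norm, along powers of two. A separate section extends the result to all infinite-dimensional Banach spaces and all symmetric $F_\sigma$ sets.

## 1. Introduction

Operators and projections are bounded, and linear over the scalar field $\mathbb K\in\{\mathbb R,\mathbb C\}$. We write $S_Y$ for the unit sphere of $Y$ and $L(Y)$ for the space of operators on $Y$. A set $E$ is *symmetric* if $\lambda E=E$ for every $\lambda\in\mathbb K$ with $|\lambda|=1$.

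**Theorem 1.** *Let $X$ be an infinite-dimensional real or complex Banach space with a Schauder basis. Let $J$ be a projection of $X$ onto a subspace $Y$ of finite dimension $d\ge1$, and let $E\subseteq S_Y$ be closed and symmetric. Then there is an operator $R$ on $X$ such that:*

*(i) if $Jx\in E$, then $\|R^nx\|\to\infty$;*

*(ii) if $Jx\in S_Y\setminus E$, then $\liminf_{k\to\infty}\|R^{2^k}x-x\|=0$.*

This contains the main theorem of Hájek and Smith [HS, Theorem 1.2], which assumes a symmetric basis and asserts in (ii) that some subsequence of $(R^nx)$ converges weakly to $x$. Their theorem disproved Prăjitură's conjecture that the set $\{x:\|R^nx\|\to\infty\}$ is always empty or dense.

### Previous work

Hájek and Smith use cyclic permutations of long blocks of basis vectors. Their proof needs norm estimates for moving bumps in $\ell_p^n$, an adaptation of a theorem of Tzafriri to transfer these estimates to $X$, nets of controlled cardinality, and three coupled sequences of parameters.

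The simplest earlier construction that I know is Augé's [A, §§2–3]. He replaced the permutations by rotations, which works in every separable infinite-dimensional Banach space and gives recurrence in norm. He also simplified the permutation construction by removing Tzafriri's theorem [A, §4].

Augé's method was developed by Tapia-García [T]; see [SS, Theorem 3.8] for the resulting general statement. It realizes $J^{-1}(F)$ as the set of recurrent vectors, with all other orbits tending to infinity, provided that $F$ is *asymptotically separated*. This means that there are scalar functionals with $\liminf|f_k|=0$ on $F$ and $|f_k|\to\infty$ off $F$. Augé verifies this condition for closed unions of hyperplanes. That does not cover the full Hájek–Smith theorem: there $F\setminus\{0\}$ is an arbitrary open symmetric cone, and for $d\geq3$ the set $F$ need not contain any hyperplane.

### What is new

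The proof in Section 2 gives the full theorem and removes the following parts of Augé's argument.

1. **There is no rapidly growing sequence of periods to choose.** Augé uses angles $\pi/m_k$ and weights $1/m_{k-1}$, subject to $m_k\mid m_{k+1}$ and $\sum\|f_k\|m_{k-2}/m_{k-1}<\infty$. Our angles are $2\pi/2^k$ for every $E$, and there are no weights. We only repeat the entries of a list.
2. **There is no counting of nets.** We take arbitrary finite nets in a space of operators, where [HS] and [A] need size estimates for nets on the sphere.
3. **There is no separate analysis of a rotation and its perturbation.** The operator is itself diagonal with respect to a tilted biorthogonal system. Its powers are immediate, and (i) and (ii) take one estimate each.
4. **There is no second construction for real scalars.**

Several ideas are borrowed. Feeding $Jx$ into periodic blocks, through maps with one-dimensional kernels, comes from [HS]. Using rotations, and detecting escape in a single coordinate at each time, comes from [A]. Geometrically, our operator rotates infinitely many coordinates about centres that depend linearly on $Jx$. For fixed centres this is the idea of Edelstein's affine isometry [E]; a variant with dyadic angles appears in [DSU, §11.1].

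## 2. Proof of Theorem 1

If $\mathbb K=\mathbb C$, put $H=Y$. If $\mathbb K=\mathbb R$, let $H=Y+iY$ be the complexification, with norm $\|a+ib\|=\max_t\|a\cos t-b\sin t\|$. In both cases $H$ is a finite-dimensional complex normed space containing $Y$ isometrically. All maps below are $\mathbb K$-linear, and in the real case complex numbers only ever multiply vectors of $H$.

### Step 1. Copies of $H$ in $\ker J$

There are a constant $C$ and operators $V_k:H\to\ker J$ and $W_k:X\to H$, for $k\ge1$, such that
$$
\|V_k\|,\|W_k\|\le C,\qquad W_kV_l=\delta_{kl}I_H,\qquad W_kx\to0\quad(x\in X). \tag{1}
$$

Indeed, cut the basis into consecutive blocks of length $d+1$. The coordinate projections $P_r$ onto the spans of these blocks are uniformly bounded and tend to $0$ pointwise. Since $J$ has rank $d$, the range of $P_r$ contains a unit vector $z_r\in\ker J$. Let $z_r^*$ be $P_r$ followed by a norm-one functional equal to $1$ at $z_r$. Then $z_r^*(z_s)=\delta_{rs}$, and the $z_r^*$ are uniformly bounded and tend to $0$ pointwise. Now fix a $\mathbb K$-basis $h_1,\dots,h_D$ of $H$ and put
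$$
V_kh_s=z_{kD+s},\qquad W_kx=\sum_{s=1}^D z^*_{kD+s}(x)\,h_s .
$$

### Step 2. A list of operators on $Y$

For $j\ge1$, let
$$
\mathcal A_j=\{A\in L(Y):\ \|A\|\le j^2,\ \text{ and }\ \|Ae\|\ge j\ \text{ for all }e\in E\}.
$$
This set contains $jI$ and is bounded in a finite-dimensional space. Choose a finite set $N_j\subseteq\mathcal A_j$ such that every member of $\mathcal A_j$ is within $1/j$ of a member of $N_j$.

Form a sequence $A_1,A_2,\dots$ by listing $N_1$, then $N_2$, and so on, **writing each member of $N_j$ exactly $j$ times in a row**. Say that the entries coming from $N_j$ have *level* $j$. We claim that
$$
\sum_{k\ge1}2^{-k}\|A_k\|<\infty,\qquad\quad \|A_ky\|\to\infty\quad(y\in E), \tag{2}
$$
and
$$
\liminf_{k\to\infty}\ \sum_{l\ge1}2^{-l}\|A_{k+l}\,y\|=0\qquad(y\in S_Y\setminus E). \tag{3}
$$

The level tends to infinity and rises by at most one from each entry to the next. In particular $\|A_k\|\le k^2$, and (2) follows.

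For (3), fix $y\in S_Y\setminus E$ and take $Q\in L(Y)$ with $\|Q\|\le1$ and $\ker Q=\mathbb Ky$. By symmetry, $E$ misses $\mathbb Ky$. By compactness, there is $\delta>0$ with $\|Qe\|\ge\delta$ for all $e\in E$. Thus $j^2Q\in\mathcal A_j$ for every $j\ge1/\delta$, and so some $A\in N_j$ satisfies
$$
\|Ay\|=\|(A-j^2Q)y\|\le 1/j .
$$
Let $A_{k+1},\dots,A_{k+j}$ be the $j$ copies of $A$ at level $j$. For $l>j$, the entry $A_{k+l}$ has level at most $j+(l-j)=l$. Hence
$$
\sum_{l\ge1}2^{-l}\|A_{k+l}\,y\|\le\frac1j+\sum_{l>j}2^{-l}l^2 .
$$
As $j\to\infty$, the right side tends to $0$ and $k\to\infty$. This proves (3).

### Step 3. The operator

Put $\lambda_k=\exp(2\pi i/2^k)$ and $\Phi_k=W_k+A_kJ:X\to H$. For $n\ge1$ define
$$
R_nx=x+\sum_{k\ge1}V_k\big((\lambda_k^n-1)\,\Phi_kx\big). \tag{4}
$$
Since $|\lambda_k^n-1|\le2\pi n2^{-k}$, the series converges in operator norm by (1) and (2).

Since $JV_l=0$, we have $\Phi_kV_l=\delta_{kl}I_H$. Therefore $\Phi_kR_nx=\lambda_k^n\Phi_kx$, and
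$$
R_1R_nx=R_nx+\sum_{k\ge1}V_k\big((\lambda_k-1)\lambda_k^n\,\Phi_kx\big)=R_{n+1}x .
$$
So the operator $R=R_1$ satisfies $R^n=R_n$.

### Step 4. The orbits

*Suppose $Jx\in E$.* Given $n$, choose $k$ with $2^{k-2}\le n<2^{k-1}$. Then $\operatorname{Re}\lambda_k^n\le0$, so $|\lambda_k^n-1|\ge1$. Applying $W_k$ to (4) gives
$$
C\|R^nx-x\|\ \ge\ \|(\lambda_k^n-1)\Phi_kx\|\ \ge\ \|A_kJx\|-C\|x\| .
$$
As $n\to\infty$ we have $k\to\infty$, so (2) gives (i).

*Suppose $Jx\in S_Y\setminus E$.* For $n=2^k$, the first $k$ terms of the series in (4) vanish, and $|\lambda_{k+l}^n-1|\le2\pi2^{-l}$. Hence
$$
\|R^{2^k}x-x\|\ \le\ 2\pi C\Big(\sup_{m>k}\|W_mx\|+\sum_{l\ge1}2^{-l}\|A_{k+l}Jx\|\Big).
$$
Now (1) and (3) give (ii). $\qquad\blacksquare$

**Remark.** The last estimate also shows that $R^{2^k}x\to x$ when $Jx=0$. By homogeneity, the orbit of $x$ tends to infinity if $Jx$ is a positive multiple of a point of $E$, and $x$ is recurrent in norm otherwise. Taking $d=2$ and $E=\{\lambda y_0:|\lambda|=1\}$, where $y_0\in S_Y$, gives a non-empty, nowhere dense set of escaping vectors. Also, $R-I$ is nuclear, being a sum of operators of rank at most $D$ with summable norms.

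## 3. A complement: arbitrary spaces and $F_\sigma$ sets

This section is not needed for the Hájek–Smith theorem. Hájek and Smith expected their result to extend to sets of greater topological complexity. The construction above identifies exactly which sets are possible for recurrence in norm.

**Theorem 2.** *Let $X$ be any infinite-dimensional real or complex Banach space, $J$ a projection onto a non-zero finite-dimensional subspace $Y$, and $E\subseteq S_Y$. An operator $R$ satisfying (i) and (ii) exists if and only if $E$ is a symmetric $F_\sigma$ set. In that case $R-I$ can be taken nuclear.*

*Proof.* If $R$ exists, then
$$
S_Y\setminus E=\bigcap_{m\ge1}\bigcup_{n\ge m}\{y\in S_Y:\|R^ny-y\|<1/m\},
$$
which is a symmetric $G_\delta$ set. For the converse, Steps 3 and 4 use only (1), (2) and (3), so it suffices to obtain these.

**Obtaining (1).** We use the Josefson–Nissenzweig theorem [J, N]: on every infinite-dimensional Banach space there are functionals $f_n$ of norm one that tend to $0$ pointwise.

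First, if $M\subseteq X$ is a closed subspace of finite codimension, then $\|f_n|_M\|>1/3$ for all large $n$. Otherwise Hahn–Banach gives, for infinitely many $n$, functionals $g_n\in M^\perp$ with $\|f_n-g_n\|\le1/3$. As $M^\perp$ is finite-dimensional, a subsequence of these converges in norm to some $g$. Then $\|g\|\ge2/3$ because $\|f_n\|=1$, while $\|g\|\le1/3$ because $f_n\to0$ pointwise. This is a contradiction.

Suppose that biorthogonal pairs $(z_s,z_s^*)$ have been chosen for $s<r$. Put
$$
P=\sum_{s<r}z_s^*(\cdot)z_s,\qquad M=\ker J\cap\bigcap_{s<r}\ker z_s^* .
$$
Take $n\ge r$ so large that $\|f_nP\|\le1/r$ and $\|f_n|_M\|>1/3$. Choose $z_r\in M$ with $\|z_r\|\le3$ and $f_n(z_r)=1$, and set $z_r^*=f_n-f_nP$. This recursion gives a biorthogonal system with $z_r\in\ker J$, $\|z_r^*\|\le2$ and $z_r^*\to0$ pointwise. Define $V_k$ and $W_k$ as in Step 1.

**Obtaining (2) and (3).** Step 2 covers $E=\emptyset$. Otherwise write $E$ as an increasing union of non-empty compact symmetric sets $E_p$, and let $\rho_p(y)=\operatorname{dist}(y,E_p)\in[0,2]$ for $y\in S_Y$. For $p\ge1$ and $m\ge0$, consider the pair of disjoint compact symmetric sets
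$$
\{y\in S_Y:\ \rho_p(y)\in[2^{-m},2^{1-m}]\},\qquad
\{y\in S_Y:\ \rho_p(y)\notin(2^{-m-1},2^{2-m})\}.
$$
Enumerate the indices $(p,m)$, and call the corresponding pairs $(F_j,G_j)$, $j\ge1$.

A point of $S_Y\setminus E$ lies in $F_j$ for infinitely many $j$, at least one for each $p$. A point $y\in E$ lies in $G_j$ for all but finitely many $j$. Indeed, $\rho_p(y)=0$ for all large $p$, and each remaining $p$ gives at most three exceptional values of $m$.

For $v\in F_j$, a large multiple $B$ of an operator in $L(Y)$ with kernel $\mathbb Kv$ satisfies $\|By\|\ge j$ on $G_j$. It also satisfies $\|By\|<1/j$ on a neighbourhood of $v$. Finitely many of these neighbourhoods cover $F_j$. List the corresponding operators, together with $jI$, successively for $j=1,2,\dots$. The resulting sequence $(B_t)$ satisfies
$$
\|B_ty\|\to\infty\quad(y\in E),\qquad \liminf_t\|B_ty\|=0\quad(y\in S_Y\setminus E).
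$$

Form $(A_k)$ by writing each $B_t$ exactly $r_t$ times in a row, where $r_t\ge t+\|B_{t+1}\|$ is an integer. Suppose the run of $B_t$ starts at position $k+1$, and let $l>r_t$. Then position $k+l$ lies in the run of some $B_u$ with $u>t$, so
$$
\|A_{k+l}\|=\|B_u\|\le r_{u-1}<l .
$$
The case $t=1$ gives the summability in (2), and the limit in (2) is inherited from $(B_t)$. For general $t$ and $y\in S_Y$ we get
$$
\sum_{l\ge1}2^{-l}\|A_{k+l}\,y\|\le\|B_ty\|+\sum_{l>t}2^{-l}l ,
$$
which gives (3). $\qquad\blacksquare$

If both $E$ and its complement have non-empty interior in $S_Y$, then the escaping and recurrent vectors of this operator partition $X$ into two sets with non-empty interior. Thus such compact perturbations of the identity exist without separability, as Augé conjectured at the end of [A, §3.1].
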